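\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\OX}{{\mathcal O}_X}
\newcommand{\TX}{{\mathcal T}_X}
\newcommand{\Og}{{\mathcal O}_{\gamma}(K)}

\begin{document}
\title[Pure infiniteness for function systems and quivers]
{Pure infiniteness of $C^*$-algebras associated with iterated function
systems and topological quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma=(\gamma_1,\dots,\gamma_N)$ be continuous self-maps of a compact
metric space $K$. We show that the Kajiwara--Watatani algebra $\Og$ is simple
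and purely infinite if and only if every orbit is dense and the maps are not
all equal. No separation, contraction, injectivity or dimension hypothesis is
needed. More generally, we prove that every simple $C^*$-algebra of a
topological quiver is either stably finite or purely infinite, and we give a
criterion on the quiver which decides between the two. This settles several
questions of Katsura. For contractions, no two of which agree on a non-empty
open set, we also determine $\Og$ up to isomorphism.
\end{abstract}
\maketitle

\section{Introduction}

Kajiwara and Watatani \cite{KW} attached a $C^*$-algebra $\Og$ to a system
$\gamma=(\gamma_1,\dots,\gamma_N)$ of proper contractions with self-similar set
$K$. It is the Cuntz--Pimsner algebra of the bimodule of continuous functions
on the union of the cographs of the $\gamma_i$. Their main theorem says that
$\Og$ is simple and purely infinite under the open set condition. The
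construction makes sense for arbitrary continuous maps, and in this paper we
find exactly when the conclusion holds. For any continuous self-maps
$\gamma_1,\dots,\gamma_N$ of a compact metric space $K$,
\begin{quote}
\emph{$\Og$ is simple and purely infinite if and only if every orbit of
$\gamma$ is dense in $K$ and the maps $\gamma_i$ are not all equal}
(Theorem \ref{thm:ifs}).
\end{quote}

The natural setting for the proof is that of the topological quivers of Muhly
and Tomforde \cite{MT}. These include iterated function systems, rational maps,
local homeomorphisms and Katsura's topological graphs. The vertex space may be
non-compact and infinite dimensional, and a vertex may emit uncountably many
edges. We obtain a dichotomy for the whole class. Let $\Omega$ be the set of
vertices with dense forward orbit.
\begin{quote}
\emph{A simple quiver algebra is purely infinite if some vertex emits two
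different edges ending in the interior of $\Omega$. Otherwise it is stably
finite} (Theorem \ref{thm:dichotomy}).
\end{quote}

A contractive system has a composition which sends all of $K$ into a given open
set $U$. In general nothing of this kind is available, and we argue as follows.
From one branching we construct a real function on the edges whose sum $h$
along a path can be steered up or down at will. Then $h$ takes many values on
the paths into $U$, so its powers $1,h,h^2,\dots$ give many pointwise linearly
independent sections of a tensor power of the bimodule. These explicit sections
take the place of both contraction and dimension theory. For the converse we
compare ranks in the Fock representations, which turns an infinite projection
into exponential growth of the number of paths.

In the last section we return to contractions. If no two of them agree on a
non-empty open set and the set $B$ of branched points is non-empty, then $\Og$
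has the same $K$-theory as $C(B)$, including the class of the unit (Theorem
\ref{thm:K}). This determines the algebra for every system covered by the main
theorem of \cite{KW}, since the case $B=\emptyset$ is treated there.

Simplicity alone is well understood \cite{S,MT,CKO}, and for contractive
systems it is known without the open set condition \cite[Proposition 4.9]{IMV}.
Mundey \cite{Mu} extended many results of \cite{KW} to non-contractive systems
with large overlaps; see also \cite{MMS}. Pure infiniteness has usually been
derived from some form of local contraction, as in \cite{AD,Ka3,BKL}. For this
reason we do not regard the contractive case of Theorem \ref{thm:ifs} as its
main point.

The dichotomy is known for directed graphs \cite{KPR,Sz}. Carlsen and Thomsen
\cite{CT} proved it for locally injective surjections of compact metric spaces
of finite covering dimension. Recently Geffen, Hua and Kranz \cite{GHK} proved
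dynamical comparison for minimal surjective local homeomorphisms of such
spaces, recovered pure infiniteness from it, and asked whether their results
hold in infinite dimensions. We remove the dimension hypothesis from the
$C^*$-algebraic statement; we do not prove dynamical comparison. A dichotomy
for amenable ample groupoids is given by Elek and Tim\'ar \cite{ET}. For
general simple nuclear $C^*$-algebras the dichotomy fails \cite{R}.

Katsura showed that a minimal topological graph with a contracting open set has
a simple algebra containing an infinite projection, and left open whether it is
purely infinite \cite[Remark 2.6]{Ka3}. For second countable graphs, Theorem
\ref{thm:dichotomy} shows that it is. He also asked whether a loop, or two
approximate loops at one vertex, forces a simple algebra to be purely infinite
\cite[Problems 3.1 and 3.7]{Ka3}. Example \ref{ex:loop} shows that neither
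does.

\section{Topological quivers and Hilbert bimodules}

A \emph{topological quiver} $E=(E^0,E^1,r,s,\lambda)$ consists of second
countable locally compact Hausdorff spaces $E^0\neq\emptyset$ and $E^1$,
continuous maps $r,s:E^1\to E^0$ with $s$ open, and Radon measures $\lambda_y$
on $E^1$ for $y\in E^0$. We require that $\supp\lambda_y=s^{-1}(y)$ and that
$y\mapsto\int f\,d\lambda_y$ is continuous for $f\in C_c(E^1)$. The letters $r$
and $s$ are interchanged with respect to \cite{MT}. A \emph{topological graph}
is the case where $s$ is a local homeomorphism and the $\lambda_y$ are counting
measures. Put $A=C_0(E^0)$, and let $X$ be the Hilbert bimodule obtained by
completing $C_c(E^1)$ with
\[
(a\cdot f\cdot b)(e)=a(r(e))f(e)b(s(e)),\qquad
(f|g)_A(y)=\int\overline{f}g\,d\lambda_y .
\]
The left action is denoted by $\phi:A\to L(X)$.

Continuous maps $\gamma_1,\dots,\gamma_N$ of a non-empty compact metric space
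$K$ into itself give a quiver with
\[
E^0=K,\qquad E^1=\bigcup_{i=1}^N\{(\gamma_i(y),y);\,y\in K\},\qquad
\lambda_y=\sum_{i=1}^N\delta_{(\gamma_i(y),y)},
\]
$r(x,y)=x$ and $s(x,y)=y$. Its bimodule is the one in \cite{KW}. For a word
$w=(w_1,\dots,w_n)$ we write
$\gamma_w=\gamma_{w_1}\circ\dots\circ\gamma_{w_n}$. The \emph{orbit} of $y$ is
the set of all $\gamma_w(y)$, including $y$ itself.

A \emph{path} of length $|\mu|=n$ is a sequence $\mu=(\mu_1,\dots,\mu_n)$ of
edges with $s(\mu_i)=r(\mu_{i+1})$. It starts at $s(\mu)=s(\mu_n)$ and ends at
$r(\mu)=r(\mu_1)$, so its edges are traversed from right to left. Vertices are
paths of length $0$. The space $E^n$ of paths of length $n$, with the iterated
measures $\lambda^n_y$, is again a quiver. Its bimodule is $X^{\otimes n}$,
where $f_1\otimes\dots\otimes f_n$ is the function
$\mu\mapsto\prod_if_i(\mu_i)$ \cite[Section 6]{MT}. In particular
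$\lambda_y^n$ has full support in the set of paths of length $n$ starting at
$y$, and $s:E^n\to E^0$ is open. So if every point of a compact set is the
start of a path satisfying an open condition, then these paths can be chosen of
bounded length.

\begin{defn}
A vertex $y$ \emph{leads to} $W\subset E^0$ if some path starts at $y$ and ends
in $W$. Let $\Omega$ be the set of vertices which lead to every non-empty open
set, and let $\Omega^\circ$ be its interior. A \emph{fork in $W$} is a pair of
edges $e_+\neq e_-$ with $s(e_+)=s(e_-)$ and $r(e_+),r(e_-)\in W$.
\end{defn}

Note that a vertex which leads to $\Omega$ belongs to $\Omega$.

We use the following facts on Cuntz--Pimsner algebras \cite{Pi,FMR,Ka1}. The
Toeplitz algebra $\TX$ acts on the Fock module
$F(X)=\bigoplus_{n\ge0}X^{\otimes n}$ and is generated by the creation
operators $T_\xi$, $\xi\in X^{\otimes n}$, $n\geq 0$. Write
\[
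J_X=\phi^{-1}(K(X))\cap(\ker\phi)^\perp=C_0(E^0_{\rm reg}).
\]
Then $\OX=\TX/K(F(X)J_X)$, and for a system $\gamma$ this algebra is $\Og$. It
is separable and nuclear and satisfies the UCT. Let $S_\xi$ be the image of
$T_\xi$. The algebra $A$ embeds in $\OX$, and $C_c(E^0)_+$ contains an
approximate unit for $\OX$. The elements $S_\xi S_\eta^*$ span a dense
$*$-subalgebra $\OX^{\rm alg}$. The gauge action gives a faithful conditional
expectation $\Phi$, which fixes $S_\xi S_\eta^*$ if $\xi$ and $\eta$ have the
same degree and kills it otherwise. If $\phi$ is injective, then the
$C^*$-algebra spanned by the $S_\xi S_\eta^*$ with equal degrees at most $n$
embeds in $L(X^{\otimes n})$ by $S_\xi S_\eta^*\mapsto\theta_{\xi,\eta}\otimes1$.
Hence every positive $c$ in that algebra satisfies
\begin{equation}\label{eq:core}
\|c\|=\sup\{\|S_\zeta^*cS_\zeta\|;\ \zeta\in X^{\otimes n},\ \|\zeta\|\le1\}.
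\end{equation}

We also use Cuntz comparison, for which see \cite{KR}. For positive matrices
$a,b$ over a $C^*$-algebra, $a\precsim b$ means that $x_k^*bx_k\to a$ for some
rectangular matrices $x_k$. We write $a^{\oplus k}$ for the diagonal sum of $k$
copies of $a$. The relation $a\precsim b$ holds whenever $a$ lies in the
hereditary subalgebra generated by $b$, and it holds if and only if
$(a-\varepsilon)_+\precsim b$ for all $\varepsilon>0$. If
$\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$. In a simple algebra,
if $b\ne0$ and $\varepsilon>0$, then $(a-\varepsilon)_+\precsim b^{\oplus k}$
for some $k$. A function $a\in C_c(E^0)_+$ is dominated by a multiple of
$(a'-\frac12)_+$, where $a'\in A_+$ equals $1$ on $\supp a$. Therefore, if $\OX$
is simple, then
\begin{equation}\label{eq:full}
a\in C_c(E^0)_+,\ b\neq 0\quad\Longrightarrow\quad
a\precsim b^{\oplus k}\ \text{ for some }k.
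\end{equation}
A simple $C^*$-algebra other than $\mathbb C$ is purely infinite if and only if
$a\precsim b$ for all non-zero positive $a,b$. A $C^*$-algebra is \emph{stably
finite} if every isometry in a matrix algebra over its unitization is unitary.

For $W\subset E^0$, let $P^n_y(W)\in\{0,1,\dots,\infty\}$ be the number of
paths of length at most $n$ from $y$ to $W$, and put $P_y(W)=\sup_nP^n_y(W)$.
If $W$ is open, then $y\mapsto P_y(W)$ is lower semicontinuous, because
distinct paths have disjoint neighbourhoods and $s$ is open.

\begin{prop}\label{prop:count}
Let $a,b\in A_+$ satisfy $b^{\oplus L}\precsim a^{\oplus k}$ over $\OX$, and
let $\varepsilon>0$. Then there are $D,M\in\mathbb N$ and a compact set
$C\subset E^0_{\rm reg}$ such that, for all $y\in E^0$ and $n\ge0$,
\[
L\,P^n_y(\{b>\varepsilon\})\le k\,P^{n+D}_y(\{a>0\})+M\,1_C(y).
\]
\end{prop}

\begin{proof}
Let $\pi_y$ be the representation of $\TX$ on
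\[
H_y=F(X)\otimes_{{\rm ev}_y}\mathbb C=\bigoplus_{n\ge0}L^2(E^n,\lambda^n_y).
\]
A function $f\in A$ acts by multiplication by $f\circ r$. For open $W$, let
$H^n_y(W)$ be the subspace of functions which vanish outside the paths of
length at most $n$ ending in $W$. Since the measures have full support,
$\dim H^n_y(W)=P^n_y(W)$.

By hypothesis there are a $k\times L$ matrix $x$ over $\TX$ and an $L\times L$
matrix $t$ over $K(F(X)J_X)$ with
\begin{equation}\label{eq:lift}
\|x^*a^{\oplus k}x-b^{\oplus L}-t\|<\varepsilon .
\end{equation}
We may assume that the entries of $x$ are finite sums of operators
$T_\xi T_\eta^*$, and that those of $t$ are finite sums of operators
$\theta_{\xi g,\eta}$ with $g\in C_c(E^0_{\rm reg})$. Then $\pi_y(x)$ raises
lengths by at most some $D$. Also $\pi_y(t)$ has rank at most $M1_C(y)$, where
$M$ is the number of terms in $t$ and $C$ is the union of the supports of the
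functions $g$.

Consider the linear map
\[
H^n_y(\{b>\varepsilon\})^L\longrightarrow
H^{n+D}_y(\{a>0\})^k\oplus{\rm range}\,\pi_y(t)
\]
sending $v$ to $\bigl(\pi_y((a^{1/2})^{\oplus k}x)v,\ \pi_y(t)v\bigr)$. A unit
vector $v$ in its kernel would satisfy
$\langle\pi_y(b^{\oplus L})v,v\rangle<\varepsilon$ by \eqref{eq:lift}, which is
impossible on this domain. So the map is injective, and the inequality follows.
\end{proof}

\begin{cor}\label{cor:count}
Suppose that $\OX$ is simple. If $Z\subset E^0$ is compact and $U\subset E^0$
is open and non-empty, then there is $k$ such that $P_y(Z)\le kP_y(U)+k$ for
all $y\in E^0$.
\end{cor}

\begin{proof}
Take $b\in C_c(E^0)_+$ equal to $1$ on $Z$ and a non-zero $a\in C_c(U)_+$.
Apply \eqref{eq:full} and Proposition \ref{prop:count} with
$\varepsilon=\frac12$, and let $n\to\infty$.
\end{proof}

\section{Simplicity and pure infiniteness}

In the next four lemmas we assume that \emph{there is a fork $(e_+,e_-)$ in
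$\Omega^\circ$}. We do not assume that $\OX$ is simple. A function $h$ on $E^1$
is extended to paths by
\[
h(\mu)=h(\mu_1)+\dots+h(\mu_n),
\]
with $h=0$ on paths of length $0$. We call $h(\mu)$ the \emph{height} of $\mu$.

\begin{lemma}\label{lemma:height}
There are a real function $h\in C_c(E^1)$ and a non-empty open set $W$ with
compact closure $\overline W\subset\Omega$ such that every $y\in\Omega$ is
joined to $W$ both by a path of positive height and by a path of negative
height.
\end{lemma}

\begin{proof}
Choose $g_\pm\in C_c(E^1)_+$ with disjoint supports contained in
$r^{-1}(\Omega^\circ)$ and with $g_\pm(e_\pm)>0$. Put
$u_\pm(y)=\int g_\pm\,d\lambda_y$ and
\[
h=(u_-\circ s)\,g_+-(u_+\circ s)\,g_-,\qquad W=\{u_+u_->0\}.
\]
The open set $W$ contains $s(e_+)$ and lies in the compact subset
$s(\supp g_+)$ of $\Omega$. If $u_\pm(y)=0$, then $g_\pm$ vanishes on
$s^{-1}(y)$. Hence $h(e)=0$ whenever $s(e)\notin W$. On the other hand, every
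vertex of $W$ emits edges $f_\pm$ with $g_\pm(f_\pm)>0$. These satisfy
$\pm h(f_\pm)>0$ and $r(f_\pm)\in\Omega$.

A shortest path from a point of $\Omega$ to $W$ has height $0$, since none of
its edges starts in $W$. Given $y\in\Omega$, follow a shortest path to $W$,
then an edge $f_\pm$ as above, and then a shortest path back to $W$. The total
height is $h(f_\pm)$.
\end{proof}

Fix any compact set $Z$ with $W\subset Z\subset\Omega$. Ending in $W$ and
having height greater than $\delta$ is an open condition on a path, and so is
its negative counterpart. By compactness, after multiplying $h$ by a positive
constant, we find $\ell\geq1$ with the following property. Every point of $Z$
is the start of two paths of length at most $\ell$ ending in $Z$, one of height
$>1$ and one of height $<-1$. We call such paths \emph{ascents} and
\emph{descents}. Put $h_0=\max_{e\in E^1}|h(e)|$.

In the following lemma it is essential that $p$ does not depend on $L$.

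\begin{lemma}\label{lemma:values}
Let $U\subset E^0$ be open and non-empty. There is $p\ge1$ with the following
property. For every $L\ge1$ there is $n\ge1$ such that each point of $Z$ is
joined by a path of length less than $p$ to the set
\[
V=\{v\in E^0;\ h\text{ takes at least $L$ values on }
E^n\cap s^{-1}(v)\cap r^{-1}(U)\}.
\]
\end{lemma}

\begin{proof}
Choose $m$ such that each point of $Z$ is joined to $U$ by a path of length at
most $m$. Put $p=\ell+m$ and $\kappa=ph_0$. Given $L$, put $\tau_i=3\kappa i$
for $i=1,\dots,pL$, and choose an integer
\[
n\ge 2p+\ell\,(3\kappa pL+2\kappa).
\]
Let $y\in Z$. By concatenating ascents we get a path $\alpha$ from $y$ to $Z$
with $p\le|\alpha|<2p$. Then $|h(\alpha)|\le2\kappa$.

For each $i$ we continue $\alpha$ as follows. As long as the length is less
than $n$, append an ascent if the present height is less than $\tau_i$, and a
descent otherwise. The distance from the height to $\tau_i$ drops by more than
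$1$ at each step while it exceeds $\ell h_0$. Once it is at most $\ell h_0$, it
remains so. The number of steps is at least
$(n-2p)/\ell\ge|\tau_i-h(\alpha)|$. Hence we stop at a point of $Z$, with
length in $[n,n+\ell)$ and height within $\ell h_0$ of $\tau_i$. Finally append
a path of length at most $m$ ending in $U$. The result is a path $\mu^i$ from
$y$ to $U$ with
\[
n\le|\mu^i|<n+p,\qquad |h(\mu^i)-\tau_i|\le\kappa .
\]

The $pL$ paths $\mu^i$ have different heights. At least $L$ of them have the
same length $n+j$, where $0\le j<p$. They all start by traversing the same $j$
edges of $\alpha$, and so arrive at the same vertex $v$. Removing these edges
leaves $L$ paths of length $n$ from $v$ to $U$ with different heights. Thus
$v\in V$.
\end{proof}

\begin{lemma}\label{lemma:compare}
Let $z\in A_+$ vanish outside $Z$, and let $a\in A_+$ be non-zero. Then
$z^{\oplus j}\precsim a$ over $\OX$ for every $j\ge1$.
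\end{lemma}

\begin{proof}
Put $U=\{a>0\}$. Take $p$ from Lemma \ref{lemma:values}, and take $n$ and $V$
for $L=pj$. If $v\in V$, there are relatively compact open sets
$O_1,\dots,O_L\subset E^n\cap r^{-1}(U)$ with disjoint images under $h$ and
with $v\in\bigcap_is(O_i)$. This intersection is open and contained in $V$, so
$V$ is open.

For $y\in Z$, choose a path $\nu$ from $y$ to $V$ with $|\nu|<p$. Choose
$b_y\in C_c(V)_+$ and $\eta_y\in C_c(E^{|\nu|})_+$ which are positive at
$r(\nu)$ and $\nu$ respectively. Then $(\eta_y|b_y\eta_y)_A>0$ near $y$. Taking
a finite subcover of $Z$ and adding, we obtain $b\in C_c(V)_+$ and
$\eta_i\in C_c(E^i)$, $0\le i<p$, such that $\sum_i(\eta_i|b\eta_i)_A>0$ on
$Z$. Therefore
\begin{equation}\label{eq:reach}
z\precsim\sum_{i=0}^{p-1}S_{\eta_i}^*bS_{\eta_i}\precsim b^{\oplus p}.
\end{equation}

Cover $\supp b$ by finitely many sets $\bigcap_is(O_i)$ as above, and choose
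$g\in C_c(E^n)_+$ positive on all the sets $O_i$ involved. Define
$\xi_k\in C_c(E^n)$ by
\[
\xi_k(\mu)=g(\mu)\,h(\mu)^k,\qquad k=0,\dots,L-1,
\]
and let $G\in M_L(A)$ be the matrix with entries $(\xi_k|a\xi_l)_A$. For
$v\in\supp b$ and $0\ne c\in\mathbb C^L$ we have
\[
\langle G(v)c,c\rangle=\int a(r(\mu))\,g(\mu)^2\,
\Bigl|\sum_{k=0}^{L-1}c_kh(\mu)^k\Bigr|^2d\lambda^n_v(\mu).
\]
A non-zero polynomial of degree less than $L$ cannot vanish at $L$ different
heights. So the integrand is positive at some path starting at $v$, and the
integral is positive because $\lambda^n_v$ has full support. Thus $G$ is
positive definite on the compact set $\supp b$, and $G\ge\delta\,b^{\oplus L}$
for some $\delta>0$. Moreover $G=S^*aS$ for the row
$S=(S_{\xi_0},\dots,S_{\xi_{L-1}})$. Together with \eqref{eq:reach} this gives
\[
z^{\oplus j}\precsim b^{\oplus L}\precsim G\precsim a.\qedhere
\]
\end{proof}

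The next lemma is the familiar compression by a non-periodic path. It goes back
to Cuntz \cite{C}; compare \cite[Section 3]{KW} and \cite[Lemma 1.12]{Ka3}.
Here the height supplies the path.

\begin{lemma}\label{lemma:support}
For every non-zero positive $x\in\OX$ there is a non-zero $a\in A_+$ with
$a\precsim x$.
\end{lemma}

\begin{proof}
Since $r(e_+)\in\Omega$, the set $r(E^1)$ is dense, so $\phi$ is injective. We
may assume that $\|\Phi(x)\|=1$. Choose a positive $c\in\OX^{\rm alg}$ with
$\|x-c\|<\frac14$, and let $n\ge1$ bound the degrees occurring in $c$. By
\eqref{eq:core} there is $\zeta\in X^{\otimes n}$ with $\|\zeta\|\le1$ such
that $a_0=S_\zeta^*\Phi(c)S_\zeta\in A_+$ has norm greater than $\frac34$. We
have
\[
S_\zeta^*cS_\zeta=a_0+\sum_{j=1}^n(S_{\zeta_j}+S_{\zeta_j}^*)
\]
for some $\zeta_j\in X^{\otimes j}$. Put $U=\{a_0>\frac34\}$.

Start in $Z$, follow many ascents, then many descents, and then go to $U$. This
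gives a path $\mu\in E^m$, $m>n$, ending in $U$, which has a subpath of height
$>nh_0$ and a subpath of height $<-nh_0$. Suppose that for some $1\le j\le n$
we had $\mu_{i+j}=\mu_i$ for all $i\le m-j$. Then all subpaths of length $j$
would have the same height $\sigma$, and the height of any subpath would be
within $nh_0$ of a non-negative multiple of $\sigma$. This would force both
$\sigma>0$ and $\sigma<0$. Hence for each $1\le j\le n$ there is $i$ with
$\mu_{i+j}\ne\mu_i$.

Choose open neighbourhoods $O_i$ of $\mu_i$ with $O_i\cap O_k=\emptyset$
whenever $\mu_i\ne\mu_k$. Choose $\eta\in C_c(E^m)$ of norm $1$ supported in
$(O_1\times\dots\times O_m)\cap r^{-1}(U)$. For $1\le j\le n$ and
$\omega,\omega'\in C_c(E^j)$, the functions $\eta\otimes\omega$ and
$\omega'\otimes\eta$ on $E^{m+j}$ have disjoint supports. By continuity,
$(\eta\otimes\omega|\zeta_j\otimes\eta)_A=0$ for all $\omega\in X^{\otimes j}$.
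This means that $S_\eta^*S_{\zeta_j}S_\eta=0$. Therefore
\[
a_1:=S_\eta^*S_\zeta^*cS_\zeta S_\eta=(\eta|a_0\eta)_A\ge\tfrac34(\eta|\eta)_A .
\]
Since $\|a_1-S_\eta^*S_\zeta^*xS_\zeta S_\eta\|<\frac14$, the element
$a=(a_1-\frac14)_+$ is non-zero and satisfies $a\precsim x$.
\end{proof}

\begin{thm}\label{thm:compact}
Let $E$ be a topological quiver with $E^0$ compact and $s$ surjective. If $\OX$
is simple, then $\Omega=E^0$. Moreover, $\OX$ is simple and purely infinite if
and only if $\Omega=E^0$ and $s$ is not injective.
\end{thm}

\begin{proof}
As $s$ is surjective, $P_y(E^0)=\infty$ for all $y$. If $\OX$ is simple, then
Corollary \ref{cor:count} gives $P_y(U)=\infty$ for every non-empty open $U$,
so $\Omega=E^0$. If $\OX$ is also purely infinite, then $1\oplus1\precsim1$,
and Proposition \ref{prop:count} gives $2P^n_y(E^0)\le P^{n+D}_y(E^0)+M$ for
all $n$. If $s$ were injective, we would have $P^n_y(E^0)=n+1$, a
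contradiction.

Conversely, suppose that $\Omega=E^0$ and that $s$ is not injective. Then there
is a fork in $\Omega^\circ$, and we may take $Z=E^0$. Lemmas
\ref{lemma:compare} and \ref{lemma:support} give $1\oplus1\precsim x$ for every
non-zero positive $x\in\OX$. Hence $\OX$ is simple and purely infinite.
\end{proof}

For the quiver of a system $\gamma$, the map $s$ is surjective, and it is
injective exactly when the maps coincide. So we have proved the following.

\begin{thm}\label{thm:ifs}
Let $\gamma=(\gamma_1,\dots,\gamma_N)$ be continuous self-maps of a non-empty
compact metric space $K$. Then $\Og$ is simple and purely infinite if and only
if every orbit is dense in $K$ and the maps $\gamma_i$ are not all equal.
\end{thm}

\begin{cor}\label{cor:contractive}
Suppose that the $\gamma_i$ have Lipschitz constants less than $1$, that
$K=\bigcup_i\gamma_i(K)$, and that $K$ has more than one point. Then $\Og$ is
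simple and purely infinite.
\end{cor}

\begin{proof}
The sets $\gamma_w(K)$ with $|w|=n$ cover $K$, and their diameters tend to $0$
uniformly as $n\to\infty$. So every non-empty open set contains some
$\gamma_w(K)$, and all orbits are dense. If the maps were all equal, then $K$
would be a point.
\end{proof}

\section{The dichotomy}

We now show that a simple quiver algebra which is not stably finite must come
from a fork in $\Omega^\circ$.

\begin{lemma}\label{lemma:double}
Suppose that $\OX$ is simple and not stably finite. For every non-empty
relatively compact open set $U\subset E^0$ there are $D,M\in\mathbb N$ and a
compact set $C\subset E^0_{\rm reg}$ such that
\begin{equation}\label{eq:double}
2P^n_y(U)\le P^{n+D}_y(U)+M\,1_C(y)\qquad(y\in E^0,\ n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a non-unitary isometry in a $d\times d$ matrix algebra over the
unitization of $\OX$. After multiplying by a scalar unitary, we have $v=1+x$
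with $x\in M_d(\OX)$. Choose $f\in C_c(E^0)_+$ such that
$v'=1+f^{\oplus d}xf^{\oplus d}$ satisfies $\|v-v'\|<1$. Then $v^*v'$ is
invertible while $v^*$ is not, so $v'$ is left invertible but not invertible.
Hence $w=v'(v'^*v')^{-1/2}$ is a non-unitary isometry, and $w-1$ lies in the
hereditary subalgebra generated by $f^{\oplus d}$. Put $q=1-ww^*\neq0$. The
projections $w^iqw^{*i}$, $i\ge0$, are mutually orthogonal and equivalent, and
they lie in this subalgebra. Thus $q^{\oplus L}\precsim f^{\oplus d}$ for all
$L$.

Choose $a,b\in C_c(E^0)_+$ with $\{a>0\}=U$ and $b=1$ on $U$. By
\eqref{eq:full} there are $i,j$ with $b\precsim q^{\oplus i}$ and
$f\precsim a^{\oplus j}$. For $k=dj$ we obtain
\[
b^{\oplus2k}\precsim q^{\oplus 2ki}\precsim f^{\oplus d}\precsim a^{\oplus k}.
\]
Apply Proposition \ref{prop:count} with $\varepsilon=\frac12$ and divide by
$k$.
\end{proof}

\begin{lemma}\label{lemma:fork}
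If $\OX$ is simple and not stably finite, then there is a fork in
$\Omega^\circ$.
\end{lemma}

\begin{proof}
Let $U$ be a non-empty relatively compact open set, and put
\[
R=\{y\in E^0;\ P_y(U)=\infty\}.
\]
By Corollary \ref{cor:count}, $R$ does not depend on $U$. Hence
$R\subset\Omega$. Any vertex which leads to $R$ belongs to $R$. Letting
$n\to\infty$ in \eqref{eq:double}, we get
\begin{equation}\label{eq:gap}
P_y(U)\le M\,1_C(y)\qquad\text{for }y\notin R .
\end{equation}
So $R=\{y;\,P_y(U)>M\}$, and $R$ is open by lower semicontinuity.

Suppose that $R$ is empty. By \eqref{eq:gap}, every vertex which leads to $U$
lies in $C$. Thus the open sets $U_0=U$ and $U_{n+1}=s(r^{-1}(U_n))$ are
contained in $C\subset E^0_{\rm reg}$. Since $\phi$ is injective on $J_X$, every
non-empty open subset of $E^0_{\rm reg}$ meets $r(E^1)$. By induction, all
$U_n$ are non-empty. A point $y\in U_n$ is the start of a path of length $n$
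whose vertices all lie in $C$, so $P_y(C)\ge n+1$. But $P_y(C)$ is bounded
independently of $y$, by Corollary \ref{cor:count} and \eqref{eq:gap}. This
contradiction shows that $R\ne\emptyset$.

Now choose $U$ inside $R$, with its own constants $D$ and $M$. Take $y\in R$
and $n$ with $P^n_y(U)\ge M+1$. Iterating \eqref{eq:double} gives
\[
P^{n+jD}_y(U)\ge M+2^j\qquad(j\ge0).
\]
For large $j$ this exceeds $n+jD+1$. Hence there are two different paths of the
same length from $y$ to $U$. All their vertices lie in $R$, and the first edges
at which they separate form a fork in $R\subset\Omega^\circ$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $E$ be a topological quiver such that $\OX$ is simple. The following are
equivalent:
\begin{enumerate}
\item $\OX$ is purely infinite;
\item $\OX$ is not stably finite;
\item there are two different edges with the same source whose ranges lie in
$\Omega^\circ$.
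\end{enumerate}
\end{thm}

\begin{proof}
A simple purely infinite algebra contains an infinite projection, so (1)
implies (2). By Lemma \ref{lemma:fork}, (2) implies (3).

Assume (3), and choose a non-zero $z\in C_c(W)_+$, with $W$ as in Lemma
\ref{lemma:height}. Let $x,x'\in\OX$ be non-zero and positive, and let
$\varepsilon>0$. By simplicity, $(x'-\varepsilon)_+\precsim z^{\oplus j}$ for
some $j$. By Lemmas \ref{lemma:compare} and \ref{lemma:support},
$z^{\oplus j}\precsim x$. Hence $x'\precsim x$. Also $\OX\neq\mathbb C$, since
$z\oplus z\precsim z$. This proves (1).
\end{proof}

\begin{remark}
Under these conditions $\OX$ is a Kirchberg algebra satisfying the UCT. By the
Kirchberg--Phillips theorem \cite{Ph}, a unital algebra of this kind is
determined by $(K_0,[1],K_1)$.
\end{remark}

\section{Examples}

We first identify the algebras of contractive systems. As in \cite{KW}, the set
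of \emph{branched points} is the compact set
\[
B=\{\gamma_i(y);\ \gamma_i(y)=\gamma_j(y)\text{ for some }j\ne i\}.
\]
The hypothesis on the maps in the next theorem follows from the open set
condition. For proper contractions the case $B=\emptyset$ is in
\cite[Section 4]{KW}, where it is deduced from \cite{PWY}.

\begin{thm}\label{thm:K}
Let $\gamma_1,\dots,\gamma_N$, $N\ge2$, be self-maps of a non-empty compact
metric space $K=\bigcup_i\gamma_i(K)$ with Lipschitz constants less than $1$.
Suppose that no two of them agree on a non-empty open set. If $B=\emptyset$,
then $\Og\cong{\mathcal O}_N$. Otherwise $\Og$ is the unital UCT Kirchberg
algebra with
\[
\bigl(K_0(\Og),[1],K_1(\Og)\bigr)\cong\bigl(K^0(B),[1],K^1(B)\bigr).
\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:contractive} and \cite{Ph}, it suffices to compute the
$K$-theory. Put $\beta_i(a)=a\circ\gamma_i$, and let $Y=A^N$ with left action
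${\rm diag}(\beta_1,\dots,\beta_N)$. We identify $X$ with the sub-bimodule of
those $(f_i)\in Y$ such that $f_i(y)=f_j(y)$ whenever
$\gamma_i(y)=\gamma_j(y)$. Then $K(X)\subset K(Y)=M_N(A)$. Note that $X$ is
full and $\phi$ is injective.

We claim that $J_X$ equals $I:=C_0(K\setminus B)$; under the open set condition
this is shown in \cite[Section 2]{KW}. Let $a\in I$ be positive, and let
$\xi_i\in Y$ have $i$-th entry $\beta_i(a)^{1/2}$ and all other entries $0$.
Then $\xi_i\in X$ and $\phi(a)=\sum_i\theta_{\xi_i,\xi_i}$. Conversely, suppose
that $\phi(a)\in K(X)$, and let $t\in M_N(A)$ be its matrix. At a point $y$
where the $\gamma_i(y)$ are distinct, $t(y)={\rm diag}(a(\gamma_i(y)))_i$. Such
points are dense, so this holds everywhere. If $\gamma_i(y)=\gamma_j(y)$ with
$i\ne j$, then the $i$-th and $j$-th rows of any element of $K(X)$ agree at
$y$. Hence $a(\gamma_i(y))=0$, and the claim follows.

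Let $\iota\in KK(I,A)$ be the class of the inclusion, and put
$\beta=\sum_i[\beta_i]\in KK(A,A)$. Since $IX=IY$, the class
$[X]\in KK(I,A)$ equals $\beta\circ\iota$. By \cite[Section 4]{Pi}, the
inclusion $A\to\TX$ is a $KK$-equivalence, and the inclusion of $K(F(X)I)$ in
$\TX$ corresponds to $\iota-[X]$ under this equivalence and Morita equivalence.
The Toeplitz extension is semisplit by nuclearity. So in the triangulated
category $KK$ \cite{MN} we have an exact triangle
\begin{equation}\label{eq:triangle}
I\xrightarrow{\ (1-\beta)\circ\iota\ }A\longrightarrow\OX\longrightarrow I[1],
\end{equation}
in which the second arrow is the inclusion.

Let $u$ be a projection or a unitary over $A$. For all sufficiently long words
$w$, the function $u\circ\gamma_w$ is uniformly close to a constant. Hence
$\beta_*^n[u]=\sum_{|w|=n}[u\circ\gamma_w]$ lies in $\mathbb Z[1]$ for large
$n$. Thus $\beta_*$ is locally nilpotent on $K_*(A)/\mathbb Z[1]$, and
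$1-\beta_*$ is bijective on this quotient. On $\mathbb Z[1]$ it is
multiplication by $1-N$. If $B=\emptyset$, then $I=A$, and \eqref{eq:triangle}
gives $K_1(\OX)=0$ and $K_0(\OX)=\mathbb Z/(N-1)$, generated by $[1]$. This is
the invariant of ${\mathcal O}_N$.

Otherwise pick $b\in B$, let $\epsilon\in KK(A,A)$ be the class of
$a\mapsto a(b)1$, and put
\[
\Theta=1-\beta+N\epsilon .
\]
Then $\Theta_*[1]=[1]$, and $\Theta_*=1-\beta_*$ on $K_*(A)/\mathbb Z[1]$. So
$\Theta_*$ is bijective, and $\Theta$ is a $KK$-equivalence by the UCT
\cite{RS}. Since $\epsilon\circ\iota=0$, we have
$\Theta\circ\iota=(1-\beta)\circ\iota$. Therefore the pair
$({\rm id}_I,\Theta)$ extends to an isomorphism from the triangle of
$0\to I\to A\to C(B)\to0$ to \eqref{eq:triangle}. The resulting $KK$-equivalence
from $C(B)$ to $\OX$ preserves the class of the unit, because
$\Theta_*[1]=[1]$.
\end{proof}

\begin{example}[overlapping tent system]
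Let $K=[0,1]$, $\gamma_1(y)=ty$ and $\gamma_2(y)=1-ty$, where $\frac12<t<1$.
Comparing Lebesgue measures shows that the open set condition fails. We have
$B=\{\frac12\}$, so $\Og\cong{\mathcal O}_\infty$.
\end{example}

\begin{example}[Sierpinski carpet]
For the system $(\gamma'_1,\dots,\gamma'_8)$ with reflections in
\cite[Example 4.6]{KW}, it is shown there that $K_0$ has an element of infinite
order. The set $B$ is a disjoint union of four arcs, so the full invariant is
$(\mathbb Z^4,(1,1,1,1),0)$.
\end{example}

\begin{example}[systems without contraction]
Let $\gamma_1$ be a minimal homeomorphism of $K$, for instance a minimal
rotation of the infinite dimensional torus. Let $\gamma_2$ be any other
continuous self-map of $K$. By Theorem \ref{thm:ifs}, $\Og$ is simple and
purely infinite.
\end{example}

\begin{example}[local homeomorphisms]
Let $T$ be a surjective local homeomorphism of a compact metric space $K$. Its
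Deaconu--Renault algebra is the algebra of the topological graph with
$E^0=E^1=K$, $s=T$ and $r={\rm id}$. By Theorem \ref{thm:compact}, if this
algebra is simple and $T$ is not injective, then it is purely infinite. For
$\dim K<\infty$ this is due to Carlsen and Thomsen \cite{CT}.
\end{example}

\begin{example}[a loop in a stably finite algebra]\label{ex:loop}
Let $\mathbb N_0=\{0,1,\dots\}$, and let $E^0=(\mathbb N_0\cup\{\infty\})^2$ be
the square of its one-point compactification. Take two families of edges,
\begin{align*}
(p,q)&\longrightarrow(p+1,q-1) &&(q\ge1),\\
(p,q)&\longrightarrow(0,\min(p,q)-1) &&(p,q\ge1),
\end{align*}
where $\infty\pm1=\infty$. Thus $E^1$ is the disjoint union of two clopen
subsets of $E^0$, and $E$ is a topological graph. Since $E^1$ is compact and
$r$ is surjective, every vertex is regular. By \cite[Theorem 8.12]{Ka2}, $\OX$
is then simple provided that two conditions hold:
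\begin{enumerate}
\item the base points of loops form a set with empty interior;
\item for every infinite path $(e_1,e_2,\dots)$ with $s(e_i)=r(e_{i+1})$, the
forward orbits of its vertices have dense union.
\end{enumerate}

On the dense set $\mathbb N_0^2$, an edge of the first kind preserves $p+q$ and
increases $p$, and an edge of the second kind decreases $p+q$. So the points of
$\mathbb N_0^2$ have finite forward orbits and lie on no loop. This gives (1),
and it also shows that $\Omega^\circ=\emptyset$.

For (2), note that if $n\ge2m+2$, with $n=\infty$ allowed, then $(0,n)$ leads
through $(m+1,n-m-1)$ to $(0,m)$, and from there to every $(p,q)$ with $p+q=m$.
So it suffices to show that the vertices of the infinite path lead to $(0,n)$
for arbitrarily large $n\le\infty$. Follow the path backwards. If it meets a
vertex $(\infty,q)$, then it continues through the vertices $(\infty,q+j)$,
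$j\ge1$, which emit edges to $(0,q+j-1)$. Otherwise it passes through vertices
$(0,n_1),(0,n_2),\dots$ with $n_{i+1}\ge2n_i+2$. This proves (2).

Hence $\OX$ is simple, and it is stably finite by Theorem \ref{thm:dichotomy}.
Nevertheless there is a loop at $(\infty,\infty)$, which answers
\cite[Problem 3.1]{Ka3} in the negative. An \emph{approximate loop} in the
sense of \cite{Ka3} is an infinite forward path which returns infinitely often
to every neighbourhood of its starting point. The repeated loop is one, and the
path
\[
(\infty,\infty)\to(0,\infty)\to(1,\infty)\to(2,\infty)\to\cdots
\]
is another with the same base point. So the first question of
\cite[Problem 3.7]{Ka3} also has a negative answer. Finally, the two edges
emitted by $(\infty,\infty)$ form a fork in $\Omega$. Thus $\Omega^\circ$
cannot be replaced by $\Omega$ in Theorem \ref{thm:dichotomy}.
\end{example}

\end{document}
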